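\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\Tower}{\operatorname{Tower}}

\title[A short proof of the effective Katok theorem]{A short proof of the effective Katok theorem for conservative $C^2$ surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fayad and Zhang proved that an area preserving $C^2$ surface diffeomorphism has positive topological entropy once its Bowen covering number is exponentially large at one time beyond an explicit threshold. We give a short self-contained proof, based on Taylor's formula, Brouwer's fixed point theorem and the pigeonhole principle. It lowers the threshold, bounds the entropy from below, and also yields their criterion along a single orbit.
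\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed connected Riemannian surface, with area measure $m$ normalized by $m(X)=1$. By Katok's theorem \cite{K}, a $C^2$ diffeomorphism of $X$ with positive entropy has a horseshoe. Since entropy is a limit, it is natural to ask how long a diffeomorphism must be observed before its entropy is known to be positive. The quantity we observe is the following.

\begin{defi}
The \emph{Bowen ball} $B_f(x,n,\delta)$ consists of the points $y$ with $d(f^jx,f^jy)<\delta$ for $0\le j<n$. We write $N_f(n,\delta,\eps)$ for the least number of such balls whose union has area at least $1-\eps$.
\end{defi}

Fayad and Zhang \cite{FZ} answered this question for area preserving maps, with a tower-exponential bound. Their proof rests on a strengthening of the finite information closing lemma of Avila, Fayad, Le Calvez, Xu and Zhang \cite{AFLXZ}, from which many of its estimates are taken. An earlier closing lemma of this kind is due to Climenhaga and Pesin \cite{CP}. The argument of \cite{FZ} produces hyperbolic periodic points, controls the sizes and angles of their invariant manifolds, and counts the points until two are heteroclinically related.

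The proof given here uses no invariant manifolds, cone fields or angle estimates. We show that if a conservative map $g$ has small entropy and $\ell$ is large, then the chain rule improves to
\begin{equation}\label{gain}
\log\norm{Dg^\ell(x)}\le \frac79\sum_{j=0}^{\ell-1}\log\norm{Dg(g^jx)}+2\ell,
\end{equation}
unless one of $x,\dots,g^{\ell-1}x$ lies in a fixed union of at most $\ell^3$ balls of radius $e^{-\sqrt\ell}$. Indeed, an orbit violating \eqref{gain} contains a nearly closed piece, which we call a loop. Explicit rectangles along loops allow us to shadow their concatenations by Brouwer's theorem, so two different loops with the same base create entropy. Inequality \eqref{gain} is linear and requires no control of the individual terms of the sum. It can therefore be iterated over several time scales by simple addition.

Several ingredients are borrowed. The tower of scales, with a fixed factor gained at each, comes from \cite{AFLXZ,FZ}, and the last step in each of our two theorems follows \cite{FZ}. Finding a return among times that are good in both directions is done in \cite{AFLXZ} with the Pliss lemma \cite{P}. We use instead a count of level crossings, in the spirit of Banach's indicatrix. Crovisier and Pujals \cite{CrP} follow a single direction, write the derivative in triangular form and rescale the two axes separately in order to construct stable manifolds. Topological shadowing through rectangles is the method of windows, or covering relations \cite{E,ZG}, and concatenating returns to one rectangle goes back to \cite{K}. What we add is the choice of rectangles in Lemma~\ref{boxes} and the reduction to \eqref{gain}. Apart from Brouwer's theorem and basic facts on Riemannian geometry and topological entropy, everything we use is proved below.

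\subsection{Statements of the main results}

We consider a $C^2$ diffeomorphism $f$ of $X$ that preserves $m$ and satisfies
\begin{equation}\label{norms}\tag{$*$}
\norm{Df}\le A,\qquad \norm{D^2f}\le D,
\end{equation}
where $A,D>1$ and the norms are suprema over $X$. As in \cite{FZ}, put
\[
\Tower(a,b,1)=a,\qquad \Tower(a,b,k+1)=b^{\Tower(a,b,k)}.
\]
Given $h\in(0,\log A]$, $\eps\in(0,1)$ and a constant $C$, set
\begin{gather*}
\Delta=\frac{\log A}{h},\qquad L=\lceil\max(A,D)\rceil,\qquad
q_0=\Big\lceil \frac{C(1+\log A)}{\eps h}\Big\rceil,\\
K=\lceil4\log\Delta\rceil+12,\qquad T=\Tower(q_0,L^{301},K+2).
\end{gather*}

\begin{Main}\label{A}
For a suitable $C=C(X)$, the following holds for all $A,D,h,\eps$ as above and all $\delta>0$. If $f$ satisfies \eqref{norms} and
\[
N_f(n,\delta,\eps)>e^{nh}\quad\text{for some } n\ge\max(T,\,8h^{-1}\log\delta^{-1}),
\]
then $\htop(f)\ge1/T$.
\end{Main}

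The second result concerns one orbit.

\begin{defi}[\cite{FZ}]
A point $x$ is \emph{$(n,\kappa,r,\eps)$-sparse} if the $r$-neighbourhood of $\{f^jx: j\in I\}$ has area greater than $\eps$ whenever $I\subset\{0,\dots,n-1\}$ and $|I|>\kappa n$.
\end{defi}

\begin{Main}\label{B}
With the same $C$, suppose that $f$ satisfies \eqref{norms} and that $n\ge T$. If $\norm{Df^n(x)}>e^{nh}$ at an $(n,1/T,1/T,\eps)$-sparse point $x$, then $\htop(f)\ge1/T$.
\end{Main}

\begin{rema}\label{compare}
These statements contain Theorems A and B of \cite{FZ}. There the conclusion is $\htop(f)>0$ and the threshold is $\Tower(P_0,P_1,K_0)$, where
\begin{gather*}
P_0=\max\big(\eps^{-1}e^{C_0(\log\Delta)^2+C_0},\ C_0h^{-1}\log\delta^{-1}\big),\\
P_1=D^{C_0\Delta},\qquad K_0=\lceil C_0\log\Delta+C_0\rceil,
\end{gather*}
and the term with $\delta$ is omitted in their Theorem B. Their proof works under the convention $D>A\gg1$ \cite[Section 4]{FZ}. Assume only that $A,D\ge2$ and $h\le\log D$. Then $A\le D^\Delta$, so for large $C_0=C_0(X)$ we have
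\[
q_0\le 4C\Delta/\eps\le P_0,\qquad L^{301}\le D^{602\Delta}\le P_1,\qquad K+2\le K_0-1 .
\]
Hence $T\le T':=\Tower(P_0,P_1,K_0-1)$, and their threshold is at least $\max(T',P_0)$. This gives their Theorem A. Their Theorem B assumes $(n,1/T',D^{-T'},\eps)$-sparseness, which implies ours.

Some convention on $A$ and $D$ is needed for their formula. For the identity of $\R^2/\Z^2$ with $A=e$, $h=1$, $\eps=\frac12$ and $\delta=\frac1{100}$, we have $N_f(6,\delta,\eps)>e^6$, whereas $\Tower(P_0,P_1,K_0)<6$ when $D$ is close to $1$. The threshold $T$ is valid for all $A,D>1$.
\end{rema}

\begin{nota}
We write $a^\pm=\max(\pm a,0)$. The second derivative $D^2f$ is the covariant derivative of $Df$. Using a finite atlas instead would only affect $C_0$ in Remark~\ref{compare}. Since $|\det Df|=1$, the singular values of $Df^n(x)$ are $\norm{Df^n(x)}^{\pm1}$; in particular $\log\norm{Df^n(x)}\ge0$. We fix a large constant $c=c(X)$. Balls of radius $r$ then have area at most $cr^2$, and for $r\le1$ an $r$-separated set has at most $cr^{-2}$ points.
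\end{nota}

\section{From loops to positive entropy}\label{sec2}

In this section and the next, $g$ is an area preserving $C^2$ diffeomorphism with $\norm{Dg},\norm{D^2g}\le M$. We assume $M\ge M_*$, where $M_*=M_*(X)$ is large compared with $c$.

A \emph{frame} at $x$ is a linear isometry $\omega:\R^2\to T_xX$. It defines a chart $\chi_\omega(z)=\exp_x(\omega z)$. Frames form a compact $3$-manifold, on which we fix a Riemannian metric. We partition it into at most $M^{43}$ \emph{cells} of diameter at most $M^{-14}$.

The map $\chi_{\omega'}^{-1}\chi_\omega$ depends smoothly on nearby frames $\omega,\omega'$ and is the identity when they coincide. Hence
\begin{equation}\label{change}
|\chi_{\omega'}^{-1}\chi_\omega(z)-z|\le cM^{-14}
\qquad\text{if $\omega,\omega'$ are in one cell and } |z|\le M^{-1}.
\end{equation}
If $\omega$ is a frame at $x$ and $\omega'$ is a frame at $gx$, then $G=\chi_{\omega'}^{-1}g\chi_\omega$ is defined for $|z|\le M^{-2}$, and its second derivative there is at most $cM^2$. So on this disc
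\begin{equation}\label{taylor}
|G(z)|\le M|z|,\qquad |G(z)-DG(0)z|\le M^3|z|^2 .
\end{equation}

A \emph{segment} of length $p\ge1$ is a sequence of frames $\omega_0,\dots,\omega_p$ at points $x_j=g^jx_0$ such that
\[
\omega_{j+1}^{-1}\,Dg(x_j)\,\omega_j=
\begin{pmatrix}\lambda_j&0\\ \sigma_j&\lambda_j^{-1}\end{pmatrix},
\qquad \lambda_j>0 .
\]
Every frame $\omega_0$ starts a segment of any length: push its second vector forward, normalize it, and complete it to a frame with the appropriate sign. Note that $\lambda_j,\lambda_j^{-1},|\sigma_j|\le\norm{Dg(x_j)}\le M$. Put
\[
\gamma_j=\log\lambda_j-1,\qquad
U(i,j)=\sum_{i\le k<j}\gamma_k^+,\qquad V(i,j)=\sum_{i\le k<j}\gamma_k^- .
\]

\begin{defi}
A segment is a \emph{loop} if $\omega_0$ and $\omega_p$ lie in the same cell, called its \emph{base}, and if for $0\le j\le p$
\begin{equation}\label{loop}
4V(0,j)\le U(0,j),\qquad 4V(j,p)\le U(j,p)+\log M .
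\end{equation}
\end{defi}

We attach to each point of a loop a rectangle $[-r_j,r_j]\times[-t_j,t_j]$. In the next lemma, (b) makes the diagonal part of the derivative stretch each rectangle across the following one. Property (c) makes the shear $\sigma_j$ and the quadratic terms negligible.

\begin{lemma}\label{boxes}
For every loop there are positive numbers $r_j,t_j$, $0\le j\le p$, such that
\begin{itemize}
\item[(a)] $r_0=r_p=M^{-11}$ and $t_0=t_p=M^{-8}$;
\item[(b)] $r_{j+1}\le\lambda_jr_j/2$ and $t_{j+1}\ge2t_j/\lambda_j$ for $j<p$;
\item[(c)] $M^5t_j^2\le r_j\le M^{-5/2}t_j$;
\item[(d)] $t_j\le M^{-8}\exp\big(-\frac12\min\{U(0,j),U(j,p)\}\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $r_j=M^{-11}e^{-\rho_j}$ and $t_j=M^{-8}e^{-\tau_j}$, where
\begin{align*}
\rho_j&=\min\{U(0,j)+V(0,j),\ \ U(j,p)-V(j,p)\},\\
\tau_j&=\min\{U(0,j)-V(0,j),\ \ \tfrac12U(j,p)+V(j,p)\}.
\end{align*}
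Both vanish at $j=0$ and at $j=p$, because $V(0,p)\le U(0,p)$. This is (a).

From $j$ to $j+1$, the two entries of $\rho_j$ change by $|\gamma_j|$ and $-\gamma_j$. Those of $\tau_j$ change by $\gamma_j$ and $-\frac12\gamma_j^+-\gamma_j^-\le\gamma_j$. Thus $\rho_{j+1}\ge\rho_j-\gamma_j$ and $\tau_{j+1}\le\tau_j+\gamma_j$. Since $e^{\gamma_j}\le\lambda_j/2$, we get (b).

Property (c) amounts to
\[
\tau_j-\tfrac12\log M\le\rho_j\le2\tau_j .
\]
By \eqref{loop}, these inequalities hold between the two first entries and between the two second entries. So they hold between the minima. Finally, (d) follows from $U(0,j)-V(0,j)\ge\frac34U(0,j)$.
\end{proof}

Given finitely many loops with the same base, delete the last frame of each and arrange the remaining frames in a cycle, one loop after another. We call the result a \emph{concatenation}, and index its data $\omega_j,x_j,\lambda_j,\sigma_j,r_j,t_j$ by $j\in\Z/N\Z$. By (a), property (b) holds all around the cycle.

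\begin{lemma}\label{shadow}
For every concatenation there are points $y_j$, $j\in\Z/N\Z$, with $g(y_j)=y_{j+1}$ and $d(y_j,x_j)\le2t_j$.
\end{lemma}

\begin{proof}
Let $Q_j=[-r_j,r_j]\times[-t_j,t_j]$. By (c) and (d), $|z|^2\le2t_j^2\le2M^{-16}$ on $Q_j$. For $z=(\xi,\zeta)\in Q_j$ write
\[
G_j(z):=\chi_{\omega_{j+1}}^{-1}g\chi_{\omega_j}(z)
=\big(\lambda_j\xi,\ \sigma_j\xi+\lambda_j^{-1}\zeta\big)+E_j(z).
\]
Inside a loop, \eqref{taylor} and (c) give $|E_j|\le2M^3t_j^2\le2M^{-2}r_j$. At the last step of a loop, the deleted frame has been replaced by another one in the same cell. By \eqref{change}, this adds an error of at most $cM^{-14}$, which is at most $cM^{-2}r_j$ because there $r_j\ge2r_{j+1}/\lambda_j\ge M^{-12}$. In all cases $|E_j|\le r_j/(2M)$.

Denote coordinates by superscripts. By (b) and (c), on $Q_j$ we have
\[
|E_j^1|\le\frac{\lambda_jr_j}2,\qquad
|G_j^2|\le\frac{t_j}{\lambda_j}+2Mr_j\le\frac{t_j}{\lambda_j}+\frac{t_j}{M}\le t_{j+1}.
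\]
Together with $r_{j+1}\le\lambda_jr_j/2$, this shows that the continuous map
\[
(z_j)_j=(\xi_j,\zeta_j)_j\ \longmapsto\
\Big(\frac{\xi_{j+1}-E_j^1(z_j)}{\lambda_j},\ G_{j-1}^2(z_{j-1})\Big)_j
\]
sends $\prod_jQ_j$ into itself. By Brouwer's theorem it has a fixed point. The fixed point equations say that $z_{j+1}=G_j(z_j)$ for all $j$. Take $y_j=\chi_{\omega_j}(z_j)$.
\end{proof}

Fix an integer $\ell\ge M^{100}$. A point $x_k$ of a loop of length $p\le\ell$ is called \emph{deep} if $U(0,k)\ge2\sqrt\ell$ and $U(k,p)\ge2\sqrt\ell$. In that case $0<k<p$, and $2t_k\le\frac14e^{-\sqrt\ell}$ by (d).

\begin{prop}\label{few}
If $\htop(g)<1/(2\ell)$, then the deep points of all loops of length at most $\ell$ can be covered by at most $\ell^3$ balls of radius $e^{-\sqrt\ell}$.
\end{prop}

\begin{proof}
Sort the deep points according to the base of the loop, its length $p$, and the index $k$. There are at most $M^{43}\ell^2\le\ell^3$ classes. It suffices to show that any two points of one class are at distance less than $e^{-\sqrt\ell}$.

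Suppose this fails for two points, and apply Lemma~\ref{shadow} to the $2^s$ words of length $s$ in the two corresponding loops. If two words differ in position $i\in\{0,\dots,s-1\}$, their shadowing orbits are at least $\frac12e^{-\sqrt\ell}$ apart at time $ip+k<sp$. As $s$ is arbitrary, $\htop(g)\ge(\log2)/p>1/(2\ell)$, a contradiction.
\end{proof}

\section{A loop lemma}

We keep $g$, $M$ and $\ell$ as in Section~\ref{sec2}.

\begin{prop}\label{find}
If \eqref{gain} fails at $x$, then one of $x,gx,\dots,g^{\ell-1}x$ is a deep point of a loop of length at most $\ell$.
\end{prop}

\begin{proof}
Take a segment $\omega_0,\dots,\omega_\ell$ starting at $x$, such that the second vector of $\omega_0$ is most contracted by $Dg^\ell(x)$. Then $\prod_j\lambda_j=\norm{Dg^\ell(x)}$. Writing $U=U(0,\ell)$ and $V=V(0,\ell)$, we have
\[
U-V=\log\norm{Dg^\ell(x)}-\ell,\qquad
U+V\le\sum_{j<\ell}\log\norm{Dg(g^jx)}+\ell .
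\]
The failure of \eqref{gain} therefore gives
\[
U-8V=\tfrac92(U-V)-\tfrac72(U+V)>9\ell-8\ell=\ell .
\]

Consider the walk $s_j=U(0,j)-4V(0,j)$. It goes from $s_0=0$ to $s_\ell=U-4V$. Each upward step has length at most $\log M$, and the downward steps have total length $4V$. Let $\Lambda$ be the set of levels $y\in(0,s_\ell)$ that belong to no downward step $[s_{j+1},s_j]$. Its Lebesgue measure is at least $U-8V>\ell$.

The walk crosses a level $y\in\Lambda$ exactly once. That is, there is $i=i(y)<\ell$ such that $s_j<y$ for $j\le i$ and $s_j>y$ for $j>i$. Moreover $y-\log M\le s_i<y$. Consequently
\begin{equation}\label{cut}
s_j\ge s_i\quad\text{for } j\ge i,\qquad\qquad s_j\le s_i+\log M\quad\text{for } j\le i .
\end{equation}

Sort the levels $y\in\Lambda$ according to the cell of $\omega_{i(y)}$. Some cell receives a set of measure greater than $\ell M^{-43}\ge6\sqrt\ell$, hence two levels with $y'-y\ge6\sqrt\ell$. Put $i=i(y)$ and $i'=i(y')$, so that $i\le i'$. As $\log M\le\sqrt\ell$,
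\[
U(i,i')\ge s_{i'}-s_i\ge y'-\log M-y\ge5\sqrt\ell .
\]
The first inequality of \eqref{cut} at $i$ and the second at $i'$ are exactly the conditions \eqref{loop} for $\omega_i,\dots,\omega_{i'}$. So this segment is a loop.

Let $k>i$ be the first index with $U(i,k)\ge2\sqrt\ell$. Then $U(i,k)\le3\sqrt\ell$, so $U(k,i')\ge2\sqrt\ell$. Thus $g^kx$ is deep.
\end{proof}

\section{Summation over a tower of scales}\label{sec4}

We return to $f$ and to the parameters of the main theorems. Both theorems will be proved by contraposition, so from now on we assume
\[
\htop(f)<1/T,\qquad n\ge T .
\]
Take $C\ge180$ with $2^{3C}\ge M_*$. Note that $q_0\ge C\Delta/\eps$ and $q_0\ge C/h$. For $0\le k\le K$ define the integers
\[
M_k=L^{3q_k},\qquad \ell_k=M_k^{100},\qquad q_{k+1}=q_k\ell_k .
\]
Then $M_k\ge M_*$. Also $q_{k+1}\le L^{301q_k}$, so $q_K\ell_K=q_{K+1}\le T$.

By the chain rule, $\norm{Df^q}\le L^q$ and
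\[
\norm{D^2f^q}\le\sum_{i<q}A^{q-1-i}DA^{2i}\le L^{3q}.
\]
For $k<K$ we also have $\htop(f^{q_k})<q_k/T\le1/(2\ell_k)$. So Propositions~\ref{few} and~\ref{find} apply to $(g,M,\ell)=(f^{q_k},M_k,\ell_k)$. They provide a union $W_k$ of at most $\ell_k^3$ balls of radius $e^{-\sqrt{\ell_k}}$ such that \eqref{gain} holds at every $x$ for which $x,gx,\dots,g^{\ell_k-1}x$ avoid $W_k$.

Let $\widehat W_k$ be the union of the same balls with their radii doubled. Then $m(\widehat W_k)\le4c\ell_k^3e^{-2\sqrt{\ell_k}}\le\ell_k^{-3}$. Since $q_{k+1}\le\ell_k^2$, we get
\begin{equation}\label{small}
\sum_{k<K}q_{k+1}\,m(\widehat W_k)\le\sum_{k<K}\frac1{\ell_k}\le\frac1{q_0}\le\frac{\eps}{10\Delta}.
\end{equation}

Let $n'$ be the largest multiple of $q_K$ not exceeding $n$, and set
\[
w=\sum_{k<K}q_{k+1}\mathbf 1_{W_k},\qquad
S_k(x)=\sum_{0\le i<n'/q_k}\log\norm{Df^{q_k}(f^{iq_k}x)} .
\]

\begin{lemma}\label{sum}
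For every $x\in X$,
\[
S_K(x)\le\frac{nh}{10}+\log A\sum_{j<n}w(f^jx).
\]
\end{lemma}

\begin{proof}
For $k<K$, cut $x,\dots,f^{n'-1}x$ into blocks of length $q_{k+1}$. Each block gives one term of $S_{k+1}(x)$. If the block avoids $W_k$, bound this term by \eqref{gain}. Otherwise, bound it by $q_{k+1}\log A$. Adding up,
\[
S_{k+1}(x)\le\frac79S_k(x)+\frac{2n}{q_0}+q_{k+1}\log A\sum_{j<n}\mathbf 1_{W_k}(f^jx).
\]
Since $S_0(x)\le n\log A$, iteration gives
\[
S_K(x)\le\Big(\frac79\Big)^Kn\log A+\frac{9n}{q_0}+\log A\sum_{j<n}w(f^jx).
\]
The first two terms are each at most $nh/20$, because $(7/9)^K\le e^{-K/4}\le1/(20\Delta)$ and $q_0\ge180/h$.
\end{proof}

\section{Proofs of the main results}

We keep the assumptions and notation of Section~\ref{sec4}.

\subsection{Proof of Theorem \ref{A}}

Let $n\ge\max(T,8h^{-1}\log\delta^{-1})$. We must show that $N_f(n,\delta,\eps)\le e^{nh}$. Consider
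\[
Y=\Big\{x:\ \sum_{j<n}w(f^jx)\le\frac n{10\Delta}\Big\}.
\]
By the invariance of $m$, Markov's inequality and \eqref{small}, we have $m(Y)\ge1-\eps$. By Lemma~\ref{sum}, $S_K\le nh/5$ on $Y$.

Put $F=f^{q_K}$, $M=M_K$ and $r=\min(\delta,1)M^{-1}e^{-nh/4}$. The function $y\mapsto\norm{DF(y)}$ is $M$-Lipschitz and at least $1$. Hence
\[
d(Fy,Fz)\le2\norm{DF(y)}\,d(y,z)\qquad\text{whenever } d(y,z)\le1/M .
\]
Let $x\in Y$ and $d(x,z)<r$. Induction on $i\le n'/q_K$ gives
\[
d(F^ix,F^iz)<r\prod_{j<i}2\norm{DF(F^jx)}\le r\,2^{n/q_K}e^{S_K(x)}\le\frac{\min(\delta,1)}M ,
\]
where we used $1/q_K\le h/20$. The iterates $f^j$ with $0\le j<q_K$ are $M$-Lipschitz, so $z\in B_f(x,n,\delta)$.

The Bowen balls centred on a maximal $r$-separated subset of $Y$ therefore cover $Y$, and
\[
N_f(n,\delta,\eps)\le cr^{-2}=cM^2\cdot\max(1,\delta^{-2})\cdot e^{nh/2}.
\]
Here $\max(1,\delta^{-2})\le e^{nh/4}$ by the choice of $n$. Also $nh/4\ge\ell_Kq_Kh/4\ge\ell_K\ge cM^2$, so $cM^2\le e^{nh/4}$. Thus $N_f(n,\delta,\eps)\le e^{nh}$. \qed

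\subsection{Proof of Theorem \ref{B}}

Suppose that $\norm{Df^n(x)}>e^{nh}$. We must show that $x$ is not $(n,1/T,1/T,\eps)$-sparse. Since $n\ge\ell_Kq_K$ and $\ell_K\ge10\Delta$,
\[
S_K(x)\ge\log\norm{Df^{n'}(x)}\ge nh-q_K\log A\ge\tfrac9{10}nh .
\]
By Lemma~\ref{sum}, $\sum_{j<n}w(f^jx)\ge4n/(5\Delta)$. As $w\le2q_K$, the set $I$ of times $0\le j<n$ with $f^jx\in\bigcup_{k<K}W_k$ satisfies
\[
|I|\ge\frac{2n}{5\Delta q_K}>\frac n{\ell_Kq_K}\ge\frac nT .
\]
For $k<K$ we have $T\ge\ell_K\ge e^{q_K}\ge e^{\sqrt{\ell_k}}$. So the $1/T$-neighbourhood of $\{f^jx:j\in I\}$ lies in $\bigcup_{k<K}\widehat W_k$, whose area is less than $\eps$ by \eqref{small}. \qed

\end{document}
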